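\documentclass[11pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\eps}{\varepsilon}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\DS}{DS}

\begin{document}
\title{The alphabet size in the Sauer--Shelah lemma for the $k$-Natarajan dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How large can a family in $[r]^n$ of $k$-Natarajan dimension $d$ be? The best
known upper bound, due to Gao, Ma, Rong and Tran, has order
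$n^d(k-1)^nr^{kd}$. First, for every $k\ge3$ and $d\ge1$ we improve it by a
factor $(\log r)^{c}$, where $c$ can be taken to grow like $k\ln k$. We also
lower the exponent of $r$ for every fixed $n$ and every $k\ge 2$. Second, we
show that no bound valid for all $n$ can have an exponent smaller than
$kd-O(k\sqrt{d\log d})$. For the Natarajan dimension ($k=2$) we determine the
logarithm of the maximum size asymptotically whenever $d$ and $rn/d$ are large.
We also show that the dimension guaranteed in a dense family is $(1/k+o(1))n$,
for every alphabet, and we give an application to subshifts.
\end{abstract}

\maketitle

\section{Introduction}

The Sauer--Shelah Lemma \cite{Sau72,She72,VC71} determines the largest size of
a family of binary vectors of given VC dimension. Its extensions to larger
alphabets are used in multiclass and list learning \cite{Nat89,HL95,CP23}, in
game theory \cite{DSS18} and in topological dynamics \cite{GMRT}. For some
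notions of dimension the exact answer is known. This is the case for the Steele
dimension \cite{Ste78,KM78} and, by recent work of Hanneke, Meng, Moran and
Shaeiri \cite{HMMS26}, for the Daniely--Shalev-Shwartz (DS) dimension. For the
Natarajan dimension and its list version, even the order of growth in the
alphabet size is unknown. In this paper we approach it from both sides.

\subsection{Upper bounds for the \texorpdfstring{$k$}{k}-Natarajan dimension}

Let $r\ge k\ge2$. A family $\mH\subseteq[r]^n$ {\bf shatters} $S\subseteq[n]$
if its projection $\mH|_S$ contains a {\bf box} $\prod_{i\in S}Y_i$ with
$|Y_i|=k$ for all $i\in S$. The {\bf $k$-Natarajan dimension} $\dim_k(\mH)$ is
the largest size of a shattered set. We write
\[
f_k(n,r,d)=\max\{|\mH|\colon \mH\subseteq[r]^n,\ \dim_k(\mH)\le d\}.
\]
Following work of Natarajan \cite{Nat89}, Haussler and Long \cite{HL95},
Daniely, Schapira and Shahaf \cite{DSS18}, and Charikar and Pabbaraju
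\cite{CP23}, the best upper bound is due to Gao, Ma, Rong and Tran.

\begin{theorem}[\cite{GMRT}]\label{thm:GMRT}
For $r\ge k\ge2$ and $n>d\ge1$,
\[
f_k(n,r,d)\le(k-1)^{n-d}\sum_{i=0}^d\binom{n-i-1}{d-i}\binom rk^{d-i}r^i .
\]
\end{theorem}

This is exact for $r=k$, and it has the right order in $n$. All of the bounds
just cited have the factor $r^{kd}$ in their leading term. Our first result
shows that for $k\ge 3$ this is never the right order in $r$. Put
\[
c_k=\frac{\log(k-1)}{\log\frac{k}{k-1}},
\]
so that $c_3=1.709\ldots$ and $c_k\sim k\ln k$.

\begin{theorem}\label{thm:log}
Let $k\ge3$ and $0<c<c_k$. There is a constant $C=C(k,c)$ such that for all
$r>k$, $d\ge1$ and $n\ge2d$,
\[
f_k(n,r,d)\le\frac{C}{(\log r)^{c}}\binom nd(k-1)^{n-d}\binom rk^{d}.
\]
\end{theorem}

For $n\ge 2d$, the term $i=0$ in Theorem~\ref{thm:GMRT} is already at least
$\frac12\binom nd(k-1)^{n-d}\binom rk^d$. So we gain a factor of order
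$(\log r)^c$, uniformly in $n$ and $d$. The gain comes from F\"uredi's
improvement \cite{Fur96} of the constant in the K\H{o}v\'ari--S\'os--Tur\'an
theorem \cite{KST54}. We split the family repeatedly along its coordinate with
the fewest values, and a suitable potential function collects a constant factor
at each of about $\log\log r$ scales.

The second result covers all $k\ge2$, and gains much more when $n$ is
comparable to $kd$. Throughout the paper,
\[
Z\sim\Bin(n,1/k)\qquad\text{and}\qquad\Delta=k\,\EE\max\{Z-d,0\},
\]
so that $n-\Delta=k\,\EE\min\{Z,d\}$.

\begin{theorem}\label{thm:fibres}
Let $r\ge k\ge2$ and $n>d\ge0$.
\begin{itemize}
\item[(a)] For every integer $s$ with $k\le s\le r$,
\[
f_k(n,r,d)\le\alpha^{n-d}\sum_{i=0}^d\binom{n-i-1}{d-i}\beta^{d-i}r^i,
\quad\text{where }\alpha=\frac{(k-1)s}{k},\quad
\beta=\binom rk\Big/\binom{s-1}{k-1}.
\]
\item[(b)] $f_k(n,r,d)\le r^n\,\PP(Z\le d)$.
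\item[(c)] $f_k(n,r,d)\le k^nr^{n-\Delta}$.
\end{itemize}
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item[(i)] Theorem~\ref{thm:GMRT} is the case $s=k$ of (a), and (b) is the
case $s=r$.
\item[(ii)] For $n>d\ge1$, the exponent in (c) is strictly smaller than both
$n$ and $kd$.
\item[(iii)] Part (c) extends two known bounds, whose convexity argument we
follow. For $n=d+1$ the exponent is $d+1-k^{-d}$, as in Erd\H{o}s's theorem on
box-free hypergraphs \cite{Erd64}. For $(k,n,d)=(2,3,1)$ it is $7/4$, as found
by Fischer and Matou\v{s}ek \cite{FM01}. The exponent in (c) is attained for
$(k,n,d)=(2,2,1)$ and $(3,2,1)$, see \cite{Bro66}, and for $(2,3,2)$ by a
recent construction of Menezes \cite{Men26}.
\end{itemize}
\end{remarks}

\subsection{Lower bounds}

The vectors with at most $d$ entries larger than $k-1$ form a family of
dimension $d$, in which $r$ appears only with exponent $d$. For $k=2$, Fischer
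and Matou\v{s}ek \cite{FM01} improved this exponent and raised the problem of
finding the right one. The exponent of $f_2(3,r,1)$ is at least $5/3$ by
Coulter, Matthews and Timmons \cite{CMT18}, and at least $17/10$ by Fang and Xu
\cite{FX26}. Products of the latter families give the exponent $17d/10$. For
$k\ge3$, products of $K_{k,k}$-free graphs give an exponent below $2d$, and it
was suggested in \cite{HMMS26} that the exponential dependence on $k$ in
$r^{kd}$ might be too pessimistic. We show that $kd$ is asymptotically correct.

\begin{theorem}\label{thm:lower}
Let $r\ge k\ge2$ and $n,d\ge1$. Then
\begin{itemize}
\item[(a)] $f_k(n,r,d)\ge2^{-n-2}\,r^{\,n-4(d+2)^2\Delta}$.
\end{itemize}
Suppose also that $d\ge150$, and let $j=\lceil\sqrt{3d\ln d}\,\rceil$, so that
$3j<d$. Then
\begin{itemize}
\item[(b)] $f_k(n,r,d)\ge r^{\,m-5k/d^2}(k-1)^{n-m}$, where
$m=\min\{n,k(d-2j)\}$;
\item[(c)] $f_2(n,r,d)\ge r^{-10/d^2}\big(\frac{r^2n}{14d}\big)^{d-3j}$
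whenever $n\ge2d$.
\end{itemize}
\end{theorem}

By part (a), the saving $\Delta$ in Theorem~\ref{thm:fibres}(c) is correct up
to a factor $4(d+2)^2$, even when it is exponentially small in $d$. A gap
polynomial in $d$ is also present in the special case $n=d+1$, $k=2$, the
Erd\H{o}s box problem \cite{CPZ21}. Parts (b) and (c) yield three
asymptotically sharp statements.

\begin{corollary}\label{cor:sharp}\leavevmode
\begin{itemize}
\item[(a)] Let $\gamma_k(d)$ be the infimum of those $\gamma$ for which
$f_k(n,r,d)=O_{k,n,d}(r^\gamma)$ for every $n$. Then, for all $k,d\ge2$,
\[
kd-O\big(k\sqrt{d\log d}\,\big)\le\gamma_k(d)\le kd .
\]
\item[(b)] If $n\ge d$, $d\to\infty$ and $rn/d\to\infty$, then
\[
\log f_2(n,r,d)=(1+o(1))\cdot
\begin{cases}
n\log r&\text{if }n\le2d,\\
d\log(r^2n/d)&\text{if }n\ge2d.
\end{cases}
\]
\item[(c)] Fix $r\ge k\ge2$. Every $\mH\subseteq[r]^n$ with
$|\mH|\ge2^{-o(n)}r^n$ has $\dim_k(\mH)\ge n/k-o(n)$. There are families with
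$|\mH|=(1-o(1))r^n$ and $\dim_k(\mH)\le n/k+O(\sqrt{n\log n})$.
\end{itemize}
\end{corollary}

For example, when $r=3$ and $k=2$, Theorem~\ref{thm:GMRT} and the family
described above place the constant in (c) between $0.39$ and $2/3$. It equals
$1/2$.

\subsection{Applications}

Let $X\subseteq[r]^{\NN}$ be a {\bf subshift}, that is, a nonempty closed set
that the shift maps into itself, and let $X_n=X|_{[n]}$. The sequences
$\log|X_n|$ and $\dim_k(X_n)$ are subadditive. So we may define the
{\bf entropy} and the {\bf $k$-independence density} of $X$ by
\[
h(X)=\inf_n\frac{\log|X_n|}{n},\qquad \iota_k(X)=\inf_n\frac{\dim_k(X_n)}{n}.
\]
The full shift has $\iota_k=1$. The following theorem finds the density that is
forced by entropy close to the maximum.

\begin{theorem}\label{thm:subshift}
Let $r\ge k\ge2$ and $\eps>0$. Every subshift $X\subseteq[r]^\NN$ with
$h(X)\ge\log r-\eps$ satisfies $\iota_k(X)\ge1/k-\sqrt{\eps/2}$. Conversely,
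there is a subshift of finite type with $h(X)\ge\log r-\eps$ and
$\iota_k(X)\le1/k+\eps$.
\end{theorem}

A nonempty subset of $[r]^S$ is a {\bf $k$-pseudo-cube} if it has at least $k$
points on every axis-parallel line that it meets. Let $\DS_k(\mH)$ be the
largest $|S|$ for which $\mH|_S$ contains one. In \cite{HMMS26} this is called
the $(k-1)$-DS dimension. That paper states the bound
$\DS_k(\mH)=O(k\dim_k(\mH)\log r)$ and asks whether the factor $k$ is needed.
It cannot be replaced by $o(k/\log k)$.

\begin{proposition}\label{prop:DS}
For every $k\ge2$ there is a family $\mH$ over an alphabet of size
$r=O(k^5)$ with $\DS_k(\mH)>\frac k3\dim_k(\mH)$.
\end{proposition}

\subsection{Notation and organization}

We write $\log$ for the binary logarithm, $\ln$ for the natural one, and
$x_+=\max\{x,0\}$. A nonempty family shatters the empty set. When $r$ and $k$
are clear we abbreviate $f_k(n,r,d)$ to $f(n,d)$. Thus $f(n,d)=r^n$ for
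$0\le n\le d$, and we set $f(n,-1)=0$.

Theorem~\ref{thm:fibres} is proved in Section~\ref{sec:fibres}, and
Theorem~\ref{thm:log} in Section~\ref{sec:log}. Section~\ref{sec:lower}
contains the constructions and the proof of Corollary~\ref{cor:sharp}.
Section~\ref{sec:app} treats the applications, and Section~\ref{sec:end}
describes what remains open.

\section{Counting along fibres}\label{sec:fibres}

Let $n\ge1$, and let $\mH\subseteq[r]^n$ have $\dim_k(\mH)\le d$. Put
$\mH'=\mH|_{[n-1]}$, and for $y\in\mH'$ let $J(y)=\{a\colon(y,a)\in\mH\}$. For
a $k$-set $A\subseteq[r]$, consider the family $\{y\colon A\subseteq J(y)\}$.
If it shatters $S$, then $\mH$ shatters $S\cup\{n\}$. So it has at most
$f(n-1,d-1)$ members, and we obtain
\begin{equation}\label{eq:fibres}
|\mH|=\sum_{y\in\mH'}|J(y)|,\qquad|\mH'|\le f(n-1,d),\qquad
\sum_{y\in\mH'}\binom{|J(y)|}{k}\le\binom rk f(n-1,d-1).
\end{equation}

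\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
(a) The sequence $\binom xk$, $x=0,1,\ldots$, is convex. Hence
$\binom xk\ge\binom sk+(x-s)\binom{s-1}{k-1}$, which rearranges to
$x\le\alpha+\binom xk/\binom{s-1}{k-1}$. Taking $x=|J(y)|$ and using
\eqref{eq:fibres}, we get
\begin{equation}\label{eq:rec}
f(n,d)\le\alpha f(n-1,d)+\beta f(n-1,d-1).
\end{equation}
Let $G(n,d)$ be the claimed bound for $n>d\ge0$, and put $G(d,d)=r^d$ and
$G(n,-1)=0$. By Pascal's rule, $G$ satisfies \eqref{eq:rec} with equality for
$n>d\ge0$. So $f\le G$ by induction on $n$.

(b) For $s=r$ we have $\alpha=r(1-1/k)$ and $\beta=r/k$. The function
$r^n\PP(Z\le d)$ then has the same recursion and boundary values as $G$.

(c) Let $E(n,d)=k\,\EE\min\{Z,d\}$. We prove $f(n,d)\le k^nr^{E(n,d)}$ for all
$n,d\ge0$ by induction on $n$. This is clear if $n=0$ or $d=0$. Otherwise,
conditioning on the last trial gives
\[
E(n,d)=\Big(1-\frac1k\Big)E(n-1,d)+\frac1kE(n-1,d-1)+1,
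\]
and clearly $E(n,d)\ge E(n-1,d)$. Since $(x-k+1)_+^k\le k!\binom xk\le x^k$,
H\"older's inequality and \eqref{eq:fibres} give
\begin{align*}
|\mH|&\le(k-1)|\mH'|+|\mH'|^{1-1/k}\big(r^kf(n-1,d-1)\big)^{1/k}\\
&\le(k-1)k^{n-1}r^{E(n-1,d)}+k^{n-1}r^{E(n,d)}\le k^nr^{E(n,d)}.\qedhere
\end{align*}
\end{proof}

\section{The logarithmic saving}\label{sec:log}

Fix $k\ge3$ and $0<c<c_k$. Implied constants in this section depend on $k$ and
$c$. Put
\[
\phi(s)=\binom sk(\log s)^{-c}\ \text{ for }s\ge k,\qquad
\phi(s)=0\ \text{ for }s<k .
\]
Note that $\phi(s)/s$ is increasing for large $s$. In a bipartite graph with
parts $U$ and $V$, we write $N(a)$ for the neighbourhood of a vertex $a$,
$t_a=|N(a)|$ for its degree, and $e(U',V')$ for the number of edges between
$U'$ and $V'$. If the graph is $K_{k,k}$-free and $|V|=t$, then double counting
gives
\begin{equation}\label{eq:double}
\sum_{a\in U}\binom{t_a}{k}\le(k-1)\binom tk .
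\end{equation}
The main step is to show that, when $|U|\le|V|$, this inequality survives the
introduction of a weight that favours small degrees.

\begin{lemma}\label{lem:weighted}
There is $t_0$ such that every $K_{k,k}$-free bipartite graph with parts $U,V$
and $|U|\le|V|=t$, where $t\ge t_0$, satisfies
\[
\sum_{a\in U}\phi(t_a)\le(k-1)\phi(t).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:log} assuming Lemma~\ref{lem:weighted}]
Enlarge $t_0$ so that $\binom{t_0}k\ge t_0$ and $\phi(s)/s$ is increasing for
$s\ge t_0$. Define
\[
\psi(s)=\binom sk\ \text{ for }s\le t_0,\qquad
\psi(s)=(\log t_0)^c\phi(s)\ \text{ for }s\ge t_0 .
\]
Then $\psi$ is nondecreasing, $\psi(s)\ge s-k+1$, and
$\psi(s)\le(\log t_0)^c\phi(s)$ for all $s$. By \eqref{eq:double} when
$t\le t_0$, and by Lemma~\ref{lem:weighted} when $t>t_0$, every $K_{k,k}$-free
bipartite graph with $|U|\le|V|=t$ satisfies
\begin{equation}\label{eq:psi}
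\sum_{a\in U}\psi(t_a)\le(k-1)\psi(t).
\end{equation}

We first treat $d=1$. Let $\mH\subseteq[r]^n$ be nonempty with
$\dim_k(\mH)\le1$, and let $R_j$ be the set of values that $\mH$ takes at
coordinate $j$. We claim that
\begin{equation}\label{eq:dimone}
|\mH|\le(k-1)^n+(k-1)^{n-1}\sum_{j=1}^n\psi(|R_j|).
\end{equation}
We use induction on $n$, the case $n=0$ being trivial. Choose a coordinate $i$
with $|R_i|$ minimum. For $a\in R_i$, let $\mH_a$ consist of the vectors of
$\mH$ with value $a$ at $i$, with coordinate $i$ deleted. For $j\ne i$, let
$t_{a,j}$ be the number of values that $\mH_a$ takes at $j$. The projection of
$\mH$ onto $\{i,j\}$ is a $K_{k,k}$-free bipartite graph with parts $R_i$ and
$R_j$. In it $|R_i|\le|R_j|$, and $a$ has degree $t_{a,j}$. By the induction
hypothesis and \eqref{eq:psi},
\begin{align*}
|\mH|=\sum_{a\in R_i}|\mH_a|
&\le(k-1)^{n-1}|R_i|+(k-1)^{n-2}\sum_{j\ne i}\sum_{a\in R_i}\psi(t_{a,j})\\
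&\le(k-1)^{n-1}|R_i|+(k-1)^{n-1}\sum_{j\ne i}\psi(|R_j|).
\end{align*}
Since $|R_i|\le k-1+\psi(|R_i|)$, this proves \eqref{eq:dimone}.

Now put $T_i=\binom ni(k-1)^{n-i}\binom rk^i$ and $g=\psi(r)/\binom rk$. For
all $n\ge0$ and $d\ge1$ we have
\begin{equation}\label{eq:alld}
f(n,d)\le T_0+\cdots+T_{d-1}+g\,T_d .
\end{equation}
Indeed, this is trivial for $n=0$, and it follows from \eqref{eq:dimone} for
$d=1$. The other cases follow by induction on $n$, from Pascal's rule and
\eqref{eq:rec} with $s=k$.

Finally, let $n\ge2d$ and $r>k$. For $1\le i\le d$ we have
$T_{i-1}/T_i\le(k-1)/\binom rk\le\frac{k-1}{k+1}$. Hence
$T_0+\cdots+T_{d-1}\le k^2T_d/\binom rk$. Both $g$ and $k^2/\binom rk$ are
$O((\log r)^{-c})$, so the theorem follows from \eqref{eq:alld}.
\end{proof}

In the rest of this section we consider a sequence of $K_{k,k}$-free bipartite
graphs with $|U|\le|V|=t\to\infty$. Let
\[
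t_*=2kt^{1-1/k},\qquad L=\{a\in U\colon t_a\le t_*\}.
\]
The next lemma says that the vertices of $L$ satisfy \eqref{eq:double} with $1$
in place of $k-1$. It is a weighted form of F\"uredi's argument \cite{Fur96}.

\begin{lemma}\label{lem:furedi}
If $X\subseteq V$ and $e(L,X)=o(t^{2-1/k})$, then
$\sum_{a\in L}t_a^k\le(t-|X|)^k+o(t^k)$.
\end{lemma}

\begin{proof}
Let $\sigma=\sum_{a\in L}t_a^k$. Passing to a subsequence, we may assume that
$\sigma=\Omega(t^k)$, as otherwise there is nothing to prove. Put
\[
M=\sigma^{1-1/k}=\Omega(t^{k-1}),\qquad
w(v)=\sum_{a\in N(v)\cap L}t_a^{k-1}\quad(v\in V),
\]
so that $\sigma=\sum_vw(v)$. Fix $\eps>0$ and let
$V^+=\{v\colon w(v)\ge(1+\eps)M\}$. We claim that $e(L,V^+)=o(t^{2-1/k})$.

Suppose instead that $e(L,V^+)=\Omega(t^{2-1/k})$ along a subsequence. By
convexity,
\[
\sum_{v\in V^+}\binom{|N(v)\cap L|}{k-2}=\Omega\big(t\cdot t^{(1-1/k)(k-2)}\big).
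\]
As $|L|\le t$, there is a $(k-2)$-set $A\subseteq L$ whose set $B$ of common
neighbours in $V^+$ has size $\Omega(t^{2/k})$. For $a\in L$ let
$m_a=|N(a)\cap B|$. Any $k$ vertices of $B$ have at most one common neighbour
outside $A$. Hence $\sum_{a\in L\setminus A}\binom{m_a}k\le\binom{|B|}k$, and
so
\[
\sum_{a\in L\setminus A}(m_a-k+1)_+^k\le|B|^k .
\]
By H\"older's inequality,
$\sum_{a\in L\setminus A}t_a^{k-1}(m_a-k+1)_+\le M|B|$. Therefore
\[
(1+\eps)M|B|\le\sum_{v\in B}w(v)=\sum_{a\in L}t_a^{k-1}m_a
\le M|B|+(k-1)\,t\,t_*^{k-1}+(k-2)\,t_*^{k-1}|B| .
\]
Now $t_*^{k-1}=O(t^{k-2+1/k})$, while $M=\Omega(t^{k-1})$ and
$|B|=\Omega(t^{2/k})$. So the last two terms are $o(M|B|)$. This contradiction
proves the claim.

Since $t_*^{k-1}t^{2-1/k}=O(t^k)$, the claim gives
\[
\sigma\le(1+\eps)M(t-|X|)+t_*^{k-1}\big(e(L,X)+e(L,V^+)\big)
=(1+\eps)M(t-|X|)+o(t^k).
\]
Dividing by $M$, we get $\sigma^{1/k}\le(1+\eps)(t-|X|)+o(t)$. As $\eps$ was
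arbitrary, the lemma follows.
\end{proof}

We shall use the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST54} in the
following form. If $1\le p\le k$ and no $p$ vertices of $U'$ have $k$ common
neighbours in $V'$, then
\begin{equation}\label{eq:KST}
e(U',V')\le k|U'||V'|^{1-1/p}+k|V'|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:weighted}]
Suppose that there is a sequence of counterexamples with $t\to\infty$. We first
show that they have $k-1$ vertices of almost full degree, and then rule this
out.

\smallskip\noindent{\bf Step 1: large degrees.}
Apply \eqref{eq:KST} with $p=k$ to $U\setminus L$ and $V$. By the choice of
$t_*$, it gives $e(U\setminus L,V)\le\frac12e(U\setminus L,V)+kt$. So
$e(U\setminus L,V)\le2kt$. Let
\[
W=\{a\in U\colon t_a\ge t/\log t\},\qquad X=\bigcup_{a\in W}N(a),\qquad x=|X|/t .
\]
For large $t$, the sets $W$ and $L$ are disjoint and $|W|\le2k\log t$. The
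vertices outside $L\cup W$ contribute
\begin{equation}\label{eq:middle}
\sum_{a\notin L\cup W}\phi(t_a)
=O\big((\log t)^{-c}(t/\log t)^{k-1}\cdot t\big)=o(\phi(t)).
\end{equation}
Write $y_a=t_a/t$. At most $(k-1)\binom{|W|}k$ vertices of $V$ have $k$ or more
neighbours in $W$. Hence
\begin{equation}\label{eq:sumy}
\sum_{a\in W}y_a\le(k-1)x+o(1).
\end{equation}
Also $\log t_a=(1+o(1))\log t$ for $a\in W$, so
\begin{equation}\label{eq:large}
\sum_{a\in W}\phi(t_a)\le\Big(\sum_{a\in W}y_a^k+o(1)\Big)\phi(t).
\end{equation}

\smallskip\noindent{\bf Step 2: small degrees.}
If $a\in W$, then no $k-1$ vertices of $L$ have $k$ common neighbours in
$N(a)$. By \eqref{eq:KST} with $p=k-1$,
\[
e(L,X)=O\big(t^{2-1/(k-1)}\log t\big)=o(t^{2-1/k}).
\]
Thus Lemma~\ref{lem:furedi} gives $\sum_{a\in L}t_a^k\le((1-x)^k+o(1))t^k$. The
vertices with $t_a\le t^{1-1/k}(\log t)^{-c}$ contribute at most
$t^k(\log t)^{-ck}=o(\phi(t))$ to $\sum_a\phi(t_a)$. The other vertices of $L$
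have $\log t_a\ge(1-1/k-o(1))\log t$. Therefore
\begin{equation}\label{eq:small}
\sum_{a\in L}\phi(t_a)\le\big(\theta(1-x)^k+o(1)\big)\phi(t),\qquad
\text{where }\theta=\Big(\frac k{k-1}\Big)^c .
\end{equation}
The hypothesis $c<c_k$ says exactly that $\theta<k-1$.

\smallskip\noindent{\bf Step 3: the structure of a counterexample.}
From \eqref{eq:middle}, \eqref{eq:large} and \eqref{eq:small}, and then
\eqref{eq:sumy}, we get
\[
k-1\le\sum_{a\in W}y_a^k+\theta(1-x)^k+o(1)\le(k-1)x+\theta(1-x)+o(1).
\]
Hence $x\to1$, and both $\sum_{a\in W}y_a$ and $\sum_{a\in W}y_a^k$ tend to
$k-1$. So for each fixed $\eps>0$, the terms with $y_a\le1-\eps$ contribute
$o(1)$ to these sums. It follows that eventually at least $k-1$ vertices have
$y_a>1-\eps$. Thus the set $A$ of the $k-1$ vertices of largest degree in $U$
satisfies
\[
u:=\sum_{a\in A}(t-t_a)=o(t).
\]

\smallskip\noindent{\bf Step 4: almost full degrees.}
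Since $\phi(s)/s$ is increasing for large $s$,
\begin{equation}\label{eq:top}
\sum_{a\in A}\phi(t_a)\le(k-1)\phi(t)-\frac{u\,\phi(t)}{t}.
\end{equation}
Let $V_0$ be the set of common neighbours of $A$, so that
$|V\setminus V_0|\le u$. Each $a\in U\setminus A$ has at most $k-1$ neighbours
in $V_0$. If $u=0$, then these vertices have $\phi(t_a)=0$ and the graph is not
a counterexample. So $u\ge1$.

For $a\in U\setminus A$ let $b_a=|N(a)\setminus V_0|$. Then
$t_a\le b_a+k-1\le ku$, and hence $\binom{t_a}k\le\binom{b_a}k+O(u^{k-1})$.
Applying \eqref{eq:double} to $V\setminus V_0$, we obtain
\[
\sum_{a\in U\setminus A}\binom{t_a}k\le(k-1)\binom uk+O(tu^{k-1})=O(tu^{k-1}).
\]
Treating separately the vertices of degree at most $t^{1/4}$, we conclude that
\[
\sum_{a\in U\setminus A}\phi(t_a)
\le t\cdot ku\cdot t^{(k-1)/4}+O\big(tu^{k-1}(\log t)^{-c}\big).
\]
Because $k\ge3$ and $u=o(t)$, both terms are
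$o(ut^{k-1}(\log t)^{-c})=o(u\phi(t)/t)$. Together with \eqref{eq:top}, this
shows that the graph is not a counterexample when $t$ is large.
\end{proof}

\section{Constructions}\label{sec:lower}

A box of dimension $d+1$ contains about $k^j\binom dj$ patterns on $j$
coordinates, whereas a vector of length $n$ contains $\binom nj$. When $n$ is
slightly below $kd$ and $j$ is slightly above $\sqrt d$, the first number is
much the larger. We can then forbid random patterns so as to destroy every box
while keeping many vectors. The following first moment lemma makes this
precise. Throughout this section, $D=d+1$.

\begin{lemma}\label{lem:random}
Let $\mG\subseteq[r]^n$, let $\Omega$ be a finite set, and let $0\le a<b$ and
$N\ge1$. Assign to each $x\in\mG$ a set $\Omega_x\subseteq\Omega$ of size at
most $a$. Let $\mathcal S$ be a collection of at most $N$ subsets of $\Omega$,
each of size at least $b$. Suppose that for every $\mH\subseteq\mG$ with
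$\dim_k(\mH)>d$, the union $\bigcup_{x\in\mH}\Omega_x$ contains a member of
$\mathcal S$. Then for every $0<\delta<1$,
\[
f(n,d)\ge(1-\delta)(\delta/N)^{a/(b-a)}|\mG| .
\]
In particular, if $d\ge4$, $a/b\le d^{-3}$ and $N\le r^{2kD}$, then
$f(n,d)\ge r^{-5k/d^2}|\mG|$.
\end{lemma}

\begin{proof}
Keep each element of $\Omega$ independently with probability
$q=(\delta/N)^{1/(b-a)}$. Let $\mH$ consist of those $x\in\mG$ for which all of
$\Omega_x$ is kept. Then $\EE|\mH|\ge q^a|\mG|$. If $\dim_k(\mH)>d$, then some
member of $\mathcal S$ is kept entirely, and this has probability at most
$Nq^b=\delta q^a$. Hence $q^a|\mG|\le f(n,d)+\delta q^a|\mG|$, as required.

For the last statement take $\delta=d^{-2}$. Then $N/\delta\le r^{3kD}$, and
$3kD/(d^3-1)\le4k/d^2$. Moreover $1-\delta\ge4^{-\delta}\ge r^{-k/d^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For parts (a) and (b) we use the following setting. Let $n\ge D$,
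$0\le j\le D$ and $\mG=[r]^n$. Let $\Omega$ be the set of all maps from a
$j$-subset of $[n]$ to $[r]$, and let $\Omega_x$ be the set of restrictions of
$x$ to $j$-subsets. For each box on $D$ coordinates, put into $\mathcal S$ the
set of all restrictions of its points to $j$-subsets. We may then take
\begin{equation}\label{eq:rho}
\rho_j:=\frac ab=\frac{\binom nj}{k^j\binom Dj},\qquad N=\binom nD\binom rk^D,
\end{equation}
and Lemma~\ref{lem:random} applies whenever $\rho_j<1$.

\smallskip
(a) The statement is trivial if $n\le d$. It is also trivial if $n\ge kD$, for
then $\Delta\ge n-kd\ge n/D$. So let $D\le n<kD$. Using
$\binom nD\binom Dj=\binom nj\binom{n-j}{D-j}$, we find
\[
\PP(Z=D)\sum_{j=0}^D\frac1{\rho_j}
=\sum_{i=0}^D\binom{n-D+i}{i}\Big(\frac1k\Big)^{i}\Big(1-\frac1k\Big)^{n-D}
=\frac k{k-1}\,\PP\big(\Bin(n+1,1/k)\le D\big).
\]
The second equality holds because there are at most $D$ successes in $n+1$
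trials exactly when at most $D$ successes precede the $(n-D+1)$-th failure. A
binomial variable is at most the ceiling of its mean with probability at least
$1/2$ \cite{KB80}, and here the mean is at most $D$. Hence
$\rho=\min_j\rho_j$ satisfies
\[
\rho\le2(D+1)\PP(Z=D)\le2(D+1)\Delta/k,\qquad\text{so}\qquad
2kD\rho\le4(d+2)^2\Delta .
\]
If $\rho>1/2$, then $2kD\rho>n$ and (a) is trivial. Otherwise,
Lemma~\ref{lem:random} with $\delta=1/2$ and $N\le2^nr^{kD}$ gives
\[
f(n,d)\ge\tfrac12(2N)^{-2\rho}r^n\ge2^{-n-2}r^{n-2kD\rho}.
\]

(b) Taking a product with $[k-1]^{n-m}$ does not change the dimension. So we
may assume that $n=m\le k(d-2j)$. We may also assume that $m\ge D$, since
otherwise $f(m,d)=r^m$. In \eqref{eq:rho} we now have
\[
\rho_j=\prod_{i=0}^{j-1}\frac{m-i}{k(D-i)}\le\Big(\frac{d-2j}{d-j}\Big)^j
\le e^{-j^2/d}\le d^{-3},\qquad
N\le\Big(\frac{ek\,r^k}{k!}\Big)^D\le r^{2kD}.
\]
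The last statement of Lemma~\ref{lem:random} gives (b).

\smallskip
(c) Let $g=d-3j$ and $\ell=\lfloor n/g\rfloor\ge2$. Choose $g$ disjoint
intervals of $\ell$ coordinates, which we call blocks, and fix the value $1$ at
all other coordinates. Partition $[r]$ into sets $P$ and $Q$ of sizes
$\lfloor r/2\rfloor$ and $\lceil r/2\rceil$. Let $\mG$ consist of the vectors
that have, on each block, the form
\[
(p,\ldots,p,q,\ldots,q)\qquad\text{with }p\in P,\ q\in Q,
\]
where both letters occur. The letters and the position of the change may depend
on the block. Since $\ell-1\ge n/(3d)$ and $|P||Q|\ge2r^2/9$,
\[
|\mG|=\big((\ell-1)|P||Q|\big)^g\ge\Big(\frac{r^2n}{14d}\Big)^g .
\]

A {\em mark} is a pair consisting of a block and a letter. Let $\Omega$ consist
of the sets of $j$ marks from $j$ different blocks. Let $\Omega_x$ consist of
those sets in which every letter occurs in $x$ on the corresponding block. Then
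$|\Omega_x|=2^j\binom gj\le a:=(2g)^j/j!$.

Suppose that $\mH\subseteq\mG$ and $\mH|_S\supseteq\prod_{i\in S}Y_i$, where
$|S|=D$ and $|Y_i|=2$. Every coordinate of $S$ lies in a block. If $i<i'$ are
coordinates of $S$ in the same block, then every $x\in\mG$ has $x_i=x_{i'}$ or
$(x_i,x_{i'})\in P\times Q$. If $Y_i$ contained a letter of $Q$, then both
letters of $Y_{i'}$ would equal it. So $Y_i\subseteq P$, and similarly
$Y_{i'}\subseteq Q$. Consequently each block contains at most two coordinates
of $S$, and their sets $Y_i$ are disjoint. The box therefore determines a set
$\Lambda$ of $2D$ marks, with at most four in each block. Any $j$ marks of
$\Lambda$ from different blocks come from different coordinates of $S$, so they
form a member of $\Omega_x$ for some $x\in\mH$.

Accordingly, for each set $\Lambda$ of $2D$ marks with at most four in each
block, put $\{\omega\in\Omega\colon\omega\subseteq\Lambda\}$ into $\mathcal S$.
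This set has size at least
\[
\frac1{j!}\prod_{i=0}^{j-1}(2D-4i)\ge b:=\frac{(2d-4j)^j}{j!}.
\]
We have
\[
\frac ab=\Big(\frac{d-3j}{d-2j}\Big)^j\le e^{-j^2/d}\le d^{-3},\qquad
|\mathcal S|\le\binom{gr}{2D}\le(2r)^{2D}\le r^{4D}.
\]
Lemma~\ref{lem:random} with $k=2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For (a), use Theorem~\ref{thm:fibres}(c), and Theorem~\ref{thm:lower}(b) with
$n=kd$. The lower bound is vacuous for $d<150$ if the implied constant is large.

For (b) with $n\le2d$, use $f_2(n,r,d)\le r^n$ and Theorem~\ref{thm:lower}(b),
where $m\ge(1-2j/d)n$. For $n\ge2d$, the recursion \eqref{eq:rec} with $s=k=2$
gives $f_2(n,r,d)\le\sum_{i\le d}\binom ni\binom r2^i\le(er^2n/2d)^d$. Compare
this with Theorem~\ref{thm:lower}(c).

For (c), Theorem~\ref{thm:fibres}(b) and Hoeffding's inequality show that
\begin{equation}\label{eq:hoeffding}
|\mH|\le r^ne^{-2\tau^2n}\qquad\text{whenever }\tau\ge0\text{ and }
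\dim_k(\mH)\le(1/k-\tau)n .
\end{equation}
This gives the first statement. For the second, choose
$d=n/k+O(\sqrt{n\log n})$ with $k(d-2j)\ge n$ and apply
Theorem~\ref{thm:lower}(b).
\end{proof}

\section{Applications}\label{sec:app}

\subsection{An application in symbolic dynamics}

\begin{proof}[Proof of Theorem~\ref{thm:subshift}]
If $h(X)\ge\log r-\eps$, then $|X_n|\ge r^n2^{-\eps n}\ge r^ne^{-\eps n}$ for
all $n$. By \eqref{eq:hoeffding}, $\dim_k(X_n)\ge(1/k-\sqrt{\eps/2})n$.

For the converse, let $d$ be large and $m=k(d-2j)$. By
Theorem~\ref{thm:lower}(b), there is $\mH\subseteq[r]^m$ with
$\dim_k(\mH)\le d$ and $|\mH|\ge(1-O_{r,k}(m^{-2}))r^m$. Call a word
{\em admissible} if each of its subwords of $m$ consecutive letters lies in
$\mH$. Let $X$ be the set of admissible infinite words.

In a uniformly random word of length $n$, a given subword of length $m$ lies
outside $\mH$ with probability at most $1/(2em)$. This event is independent of
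the family of all but $2m-2$ of the other such events. The Lov\'asz Local Lemma
\cite[Lemma 5.1.1]{AS}, with all weights $1/(2m)$, shows that there are at
least $(1-\frac1{2m})^nr^n$ admissible words of length $n$.

In a long admissible word, two of the last $r^m+1$ subwords of length $m$
coincide. So after its last $r^m$ letters are removed, the word extends to an
eventually periodic element of $X$. Hence $X$ is a subshift of finite type with
$h(X)\ge\log r+\log(1-\frac1{2m})$. Moreover $X_m\subseteq\mH$, so
$\iota_k(X)\le d/m$. As $d\to\infty$, we have $m\to\infty$ and $d/m\to1/k$.
\end{proof}

\subsection{An application to the DS dimension}

\begin{proof}[Proof of Proposition~\ref{prop:DS}]
Let $d=\max\{150,\lceil\sqrt{10k}\,\rceil\}$, $m=k(d-2j)>kd/3$ and
$r=(k^2d)^2$. Theorem~\ref{thm:lower}(b) gives $\mH\subseteq[r]^m$ with
$\dim_k(\mH)\le d$ and
\[
|\mH|\ge r^{m-1/2}=k^2d\,r^{m-1}>(k-1)m\,r^{m-1}.
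\]
As long as some axis-parallel line contains between $1$ and $k-1$ remaining
points of $\mH$, delete those points. Each of the $mr^{m-1}$ lines is used at
most once, so some points survive. They form a $k$-pseudo-cube, and hence
$\DS_k(\mH)=m$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have determined the exponent $\gamma_k(d)$ asymptotically as $d\to\infty$,
but not exactly for any fixed $d\ge1$. The exact statement one would like is
the following.

\begin{question}
Is $\gamma_k(d)=kd$ for all $k\ge2$ and $d\ge1$?
\end{question}

By taking products, it would suffice to treat $d=1$. A positive answer would
mean that no bound valid for all $n$ improves on Theorem~\ref{thm:log} by a
power of $r$.

Two further gaps remain. First, our lower bounds do not carry the full factor
$n^d$. For $k=2$, Theorem~\ref{thm:lower}(c) loses a factor $n^{o(d)}$. For
$k\ge3$, we have no construction that is nearly optimal in $n$ and $r$ at the
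same time. Second, Theorem~\ref{thm:log} does not cover $k=2$. Here $c_2=0$,
and projective planes show that Lemma~\ref{lem:weighted} fails for every $c>0$.

\begin{question}
Is $\sup_nf_2(n,r,1)/n=o(r^2)$ as $r\to\infty$?
\end{question}

\end{document}
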